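# A short proof of the oracle inequality for statistical seriation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flammarion, Mao and Rigollet proved an adaptive oracle inequality for least squares over row-permuted matrices with unimodal columns, under sub-Gaussian noise whose entries may be dependent. We give a short self-contained proof, which applies Markov's inequality to one explicit function of the noise. It uses no covering numbers, entropy integral, concentration of measure or comparison theorem. As a by-product, we improve the permutation term from $n\log n$ to $n\log(e\min(n,m))$.

## 1. Introduction

### The theorem

Let $n\ge2$ and $m\ge1$. We observe $Y=M^*+Z\in\mathbb R^{n\times m}$, where $M^*=\Pi^*A^*$ for a permutation matrix $\Pi^*$ and an arbitrary matrix $A^*$. The only assumption on the noise is

$$
\mathbb E\,e^{\langle U,Z\rangle}\le e^{\sigma^2\|U\|^2/2}\qquad\text{for all }U\in\mathbb R^{n\times m}.\tag{1}
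$$

Norms are Euclidean (Frobenius), and $\lesssim$ hides absolute constants.

A sequence is *unimodal* if it is first nondecreasing and then nonincreasing. Let $\mathcal U^m$ be the set of matrices with unimodal columns, and let $\mathcal M=\bigcup_\Pi\Pi\,\mathcal U^m$. The least squares estimator $\hat M=\hat\Pi\hat A$ is any measurable minimizer of $\|Y-M\|$ over $M\in\mathcal M$.

Let $K(M)$ be the number of distinct values in a column of $M$, summed over the columns, and put

$$
\kappa(M)=K(M)\log\frac{enm}{K(M)}.
$$

This is increasing in $K(M)\in[m,nm]$, and $m\log(en)\le\kappa(M)\le K(M)\log(en)$.

The main theorem of Flammarion, Mao and Rigollet [FMR, Theorem 3.1] states that

$$
\|\hat M-M^*\|^2\lesssim\min_{A\in\mathcal U^m}\Big(\|A-A^*\|^2+\sigma^2\kappa(A)\Big)+\sigma^2n\log n,\tag{2}
$$

both in expectation and with probability at least $1-e^{-c(n+m)}$. (They divide both sides by $nm$.) We prove it in the following form.

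**Theorem 1.** *Assume (1). For every $M\in\mathcal M$ and $x>0$, with probability at least $1-e^{-x}$,*

$$
\|\hat M-M^*\|\le\|M-M^*\|+36\,\sigma\sqrt{17\kappa(M)+\log n!+x}.
$$

*Moreover, $(\mathbb E\|\hat M-M^*\|^2)^{1/2}$ is at most the right side with $x=0$.*

To obtain (2) with $c=1$, let $A$ attain the minimum, which exists because $\kappa$ is lower semicontinuous. Take $M=\Pi^*A$ and $x=n+m$, square, and use $m\le\kappa(A)$ and $n+\log n!\le3n\log n$.

### Earlier proofs

The proof in [FMR, Appendices A and B] extends Chatterjee's variational formula [C] and applies a tail version of Dudley's entropy bound. It estimates the entropy through five covering lemmas, including one for products of cones. These lemmas in turn import the metric entropy bound for bounded monotone sequences.

For independent Gaussian noise there is a shorter route. Bellec [B] treats one column with known row order (see also [CL]), and a union bound extends his method to matrices. It relies on Gaussian concentration and on the formula for the statistical dimension of the monotone cone [ALMT]. To reach the noise class (1) this way, one also needs Talagrand's comparison theorem [T] or its convex-order form [vH]. The recent short proof of the latter [ST] itself invokes [T].

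The elementary argument for isotonic regression in [CGS] uses Doob's inequality, which is unavailable under (1).

### What is new

Section 2 is a complete proof of Theorem 1 that uses none of these results. We define an explicit function $\Phi$ whose logarithm controls the correlation of a vector with every nonnegative nonincreasing vector. Under (1), products of copies of $\Phi$ on disjoint coordinates have small expectation. Thus the many monotone pieces of $\hat M-M$ are handled by multiplying, and the unknown modes and row order by adding.

The individual devices are classical:

- Splitting along the level sets of $M$ appears in [B, FMR], and the unsquared form of the oracle inequality follows [B].
- Dyadic blocks appear in [FMR, Lemma B.3], following [CL].
- Binary expansion of a partial sum is the Rademacher–Menshov device. It is all that remains of chaining here.
- Controlling increments by a sum of exponentials goes back to [GRR].
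- Gaussian linearization of a square is used, for example, in [HKZ].

Section 3 deduces the global bound of [FMR]. Section 4 gives an improvement of the permutation term which, to my knowledge, is new. An appendix includes the lower bounds for completeness. None of these is needed for Theorem 1.

## 2. Proof of Theorem 1

By scaling, assume $\sigma=1$.

Extend a vector $z\in\mathbb R^d$ by zeros, and write $z(I)=\sum_{i\in I}z_i$. Its *blocks* are the intervals $B_r=\{2^r,\dots,2^{r+1}-1\}$, for the integers $r\ge0$ with $2^r\le d$. For $0\le q\le r$, let $\mathcal D_{r,q}$ be the partition of $B_r$ into $2^q$ intervals of equal length. Define

$$
\Phi(z)=\prod_{r:\,2^r\le d}\phi_r(z),\qquad
\phi_r(z)=\sum_{q=0}^r4^{1-q}\sum_{I\in\mathcal D_{r,q}}\exp\frac{z(I)^2}{4|I|}.
$$

For the empty vector, $\Phi=1$. Call $v\in\mathbb R^d$ a *ramp* if $v$ or $-v$ is nonnegative and nonincreasing.

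**Lemma 2.** *For every ramp $v$ and every $z$ of the same length, $\langle v,z\rangle\le18\|v\|\sqrt{\log\Phi(z)}$.*

*Proof.* Since $\Phi$ is even, assume $v\ge0$. Put $h_r=\log\phi_r(z)\ge\log4$. For $I\in\mathcal D_{r,q}$, keeping only its term in $\phi_r$ gives

$$
z(I)^2\le4|I|\,(h_r+q\log4)\le4\cdot2^{r-q}(q+1)h_r.
$$

By the binary expansion of its length, an initial segment $J$ of $B_r$ is a disjoint union of at most one interval from each $\mathcal D_{r,q}$. Therefore

$$
z(J)\le2\sqrt{2^rh_r}\,\sum_{q\ge0}\sqrt{q+1}\;2^{-q/2}\le\sqrt{160\cdot2^rh_r},
$$

since by Cauchy–Schwarz the square of the series is at most $(1-2^{-1/2})^{-3}<40$.

On $B_r$, the vector $v$ is a nonnegative combination of indicators of initial segments, with coefficients summing to $v_{2^r}$. Hence

$$
\langle v,z\rangle\le\sum_r v_{2^r}\sqrt{160\cdot2^rh_r}
\le\Big(160\sum_r2^rv_{2^r}^2\Big)^{1/2}\sqrt{\log\Phi(z)}.
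$$

Finally, $\sum_r2^rv_{2^r}^2\le2\|v\|^2$, because $v_i\ge v_{2^r}$ for $2^{r-1}<i\le2^r$. As $\sqrt{320}<18$, the lemma follows. ∎

For an ordered list $T$ of distinct matrix positions, let $Z_T$ be the vector of the corresponding entries of $Z$.

**Lemma 3.** *If $T_1,\dots,T_s$ are disjoint lists with $b$ blocks in total, then $\mathbb E\prod_t\Phi(Z_{T_t})\le(8\sqrt2)^b$.*

*Proof.* Expand the product by choosing one interval in each block. The coefficients sum to at most $8^b$, since $\sum_{q\ge0}2^q4^{1-q}=8$. Each coefficient multiplies a term $\exp(\frac14\sum_{k=1}^b\langle u_k,Z\rangle^2)$, where the $u_k$ have disjoint supports and norm at most $1$.

Let $g_1,\dots,g_b$ be independent standard Gaussians, independent of $Z$. Integrating first in $Z$ and using (1),

$$
\mathbb E\exp\Big(\tfrac14\sum_k\langle u_k,Z\rangle^2\Big)
=\mathbb E\exp\Big\langle\tfrac1{\sqrt2}\sum_kg_ku_k,\,Z\Big\rangle
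\le\mathbb E\exp\Big(\tfrac14\sum_kg_k^2\Big)=2^{b/2}.\tag{3}
$$

This proves the lemma. ∎

**Proposition 4.** *Fix a matrix $M$ and a permutation matrix $\Pi$. There is a random variable $F_\Pi\ge1$ with $\mathbb EF_\Pi\le e^{17\kappa(M)}$ such that*

$$
\langle M'-M,Z\rangle\le18\|M'-M\|\sqrt{\log F_\Pi}\qquad\text{for all }M'\in\Pi\,\mathcal U^m.
$$

*Proof.* Split each column into the level sets of $M$ in that column, and list each set in the row order given by $\Pi$. This gives $K=K(M)$ lists, with lengths $d_1,\dots,d_K$ summing to $nm$.

A *layout* is a family of $4K$ lists obtained by cutting each of these lists into four consecutive, possibly empty, pieces and reversing the second and fourth. Put

$$
F_\Pi=\sum_{\text{layouts }\mathcal L}\ \prod_{T\in\mathcal L}\Phi(Z_T).
$$

Let $M'\in\Pi\,\mathcal U^m$. Along each of the $K$ lists, $D=M'-M$ is a subsequence of a unimodal sequence minus a constant, so it is unimodal. Cut it at its mode, and cut each half where its sign changes. After the second and fourth pieces are reversed, all four are ramps. For this layout, Lemma 2 and Cauchy–Schwarz give

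$$
\langle D,Z\rangle\le18\sum_{T\in\mathcal L}\|D_T\|\sqrt{\log\Phi(Z_T)}\le18\|D\|\sqrt{\log F_\Pi}.
$$

To bound the expectation, let $\Lambda=\sum_k\log_2(2d_k)$. By the AM–GM inequality, $2^\Lambda\le(2nm/K)^K\le e^{\kappa(M)}$. There are at most $\prod_k(d_k+1)^3\le8^\Lambda$ layouts, and each has at most $4\Lambda$ blocks. By Lemma 3,

$$
\mathbb EF_\Pi\le8^\Lambda(8\sqrt2)^{4\Lambda}=2^{17\Lambda}\le e^{17\kappa(M)}.\qquad∎
$$

*Proof of Theorem 1.* Write $\hat\varepsilon=\|\hat M-M^*\|$ and $\varepsilon=\|M-M^*\|$. Expanding $\|Y-\hat M\|^2\le\|Y-M\|^2$ gives

$$
\hat\varepsilon^2-\varepsilon^2\le2\langle\hat M-M,Z\rangle.\tag{4}
$$

Let $F=\sum_\Pi F_\Pi$. By Proposition 4, the right side of (4) is at most $36(\hat\varepsilon+\varepsilon)\sqrt{\log F}$. Thus

$$
\hat\varepsilon\le\varepsilon+36\sqrt{\log F},\qquad \log\mathbb EF\le17\kappa(M)+\log n!.
$$

Markov's inequality gives $\log F\le\log\mathbb EF+x$ with probability at least $1-e^{-x}$. The mean-square bound follows from the triangle inequality in $L^2$ and $\mathbb E\log F\le\log\mathbb EF$. ∎

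The same proof applies to least squares over any closed subset of $\mathcal M$ containing $M$. In particular, it covers the model with monotone columns.

## 3. The global bound

Let $V_j$ be the maximum minus the minimum of column $j$ of $A$, and let $V(A)=(\frac1m\sum_jV_j^{2/3})^{3/2}$.

**Corollary 5** ([FMR, Theorem 3.3]). *In expectation, and with probability at least $1-e^{-(n+m)}$,*

$$
\frac{\|\hat M-M^*\|^2}{nm}\lesssim\min_{A\in\mathcal U^m}\bigg[\frac{\|A-A^*\|^2}{nm}+\Big(\frac{\sigma^2V(A)\log n}{n}\Big)^{2/3}\bigg]+\frac{\sigma^2\log n}{\min(n,m)}.
$$

*Proof.* We round as in [BT, FMR]. Fix $A\in\mathcal U^m$, and set $\tau=\sigma^2\log(en)$ and $k_j=1+\lfloor(nV_j^2/\tau)^{1/3}\rfloor$. Divide the range of column $j$ into $k_j$ equal intervals, and round each entry to the left endpoint of its interval.

Rounding is monotone, so the resulting matrix $\tilde A$ lies in $\mathcal U^m$. Also $K(\tilde A)\le\sum_jk_j$, so

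$$
\|\tilde A-A\|^2+\sigma^2\kappa(\tilde A)\le\sum_j\Big(\frac{nV_j^2}{k_j^2}+\tau k_j\Big)\le2\tau\sum_jk_j\le2m\tau+2nm\Big(\frac{\tau V(A)}n\Big)^{2/3}.
$$

Insert $\tilde A$ in (2) and use the triangle inequality. ∎

## 4. A smaller permutation term

Over the class $K(M^*)\le K_0$, the lower bound of [FMR, Theorem 3.5] has permutation term $\sigma^2n\log l$, where $l=\min(K_0-m,m)+1$. The gap between $\log l$ and $\log n$ is left open in [FMR, Section 5]. The next theorem closes this gap whenever $K_0\ge2m$. It does not address the logarithm in $\kappa$.

**Theorem 6.** *Assume (1). For every $M\in\mathcal M$ and $x>0$, with probability at least $1-2e^{-x}$,*

$$
\|\hat M-M^*\|^2\lesssim\|M-M^*\|^2+\sigma^2\big(\kappa(M)+n\log(em)+x\big).
$$

*The bound also holds in expectation with $x=0$.*

Again take $\sigma=1$. The idea is that, after rounding, few permutations are needed. Let $\mathcal G$ be the set of $M'\in\mathcal M$ with entries in $m^{-1}\mathbb Z$ and $\|M'-M\|\le8\sqrt{nm}$.

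**Lemma 7.** *The set $\mathcal G$ is covered by at most $n^m(100m^3)^n$ of the sets $\Pi\,\mathcal U^m$.*

*Proof.* For $M'\in\mathcal G$, choose a row order that makes its columns unimodal. In this order, let $p_i$ be the position of row $i$, and let $l_j$ be the position of a mode of column $j$. Put $s_{ij}=1$ if $p_i\le l_j$ and $s_{ij}=-1$ otherwise. Define

$$
c_i=\#\{j:l_j<p_i\},\qquad t_i=\sum_js_{ij}M'_{ij}.
$$

If $p_i<p_{i'}$, then $c_i\le c_{i'}$. If also $c_i=c_{i'}$, the two rows have the same signs, and unimodality gives $s_{ij}M'_{ij}\le s_{i'j}M'_{i'j}$ for every $j$. In that case $t_i\le t_{i'}$, with equality only if the rows are identical. So sorting the rows lexicographically by $(c_i,t_i,i)$ makes the columns unimodal, and it suffices to count the pairs of vectors $(c,t)$.

The pair $(l,c)$ takes at most $n^m(m+1)^n$ values. It determines $s$, because the sets $\{j:l_j<p\}$ are nested in $p$.

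Given $s$, the integer vector $mt$ lies in a fixed $\ell_1$ ball of radius $8nm^2$, since $\sum_{i,j}|M'_{ij}-M_{ij}|\le8nm$. The unit cubes centered at the integer points of this ball lie in an $\ell_1$ ball of radius $8nm^2+n/2$. Comparing volumes, there are at most $(17nm^2)^n/n!\le(17em^2)^n$ such points. Finally, $17em^2(m+1)\le100m^3$. ∎

*Proof of Theorem 6.* Let $F$ be the sum of $F_\Pi$ over the permutations from Lemma 7. Apply Markov's inequality to $F$, using $m\log n\le\kappa(M)$. Apply it also to $e^{\|Z\|^2/4}$, whose mean is at most $2^{nm/2}$ by (3). With probability at least $1-2e^{-x}$,

$$
\log F\le18\kappa(M)+5n\log(em)+x,\qquad\|Z\|^2\le2nm+4x.
$$

Work on this event. By (4) and Cauchy–Schwarz, $\hat\varepsilon\le\varepsilon+2\|Z\|$. This proves the claim if $\varepsilon^2+x\ge nm$.

Otherwise $\|Z\|\le\frac52\sqrt{nm}$, and $\|\hat M-M\|\le2\varepsilon+2\|Z\|\le7\sqrt{nm}$. Round the entries of $\hat M$ down to $m^{-1}\mathbb Z$. The result $M'$ lies in $\mathcal M$ and satisfies $\|M'-\hat M\|\le\sqrt{n/m}$, so $M'\in\mathcal G$. By (4) and Proposition 4,

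$$
\hat\varepsilon^2-\varepsilon^2\le2\langle M'-M,Z\rangle+2\sqrt{n/m}\,\|Z\|
\le36(\hat\varepsilon+\varepsilon+\sqrt n)\sqrt{\log F}+5n.
$$

Hence $\hat\varepsilon^2\lesssim\varepsilon^2+\log F+n$, as required. Integrating the tail gives the bound in expectation. ∎

## Appendix: the lower bounds

We include the companion results [FMR, Theorems 3.5 and 3.6], using essentially the constructions of [FMR, BT]. No novelty is claimed here.

**Proposition 8.** *Let $Z$ have independent $N(0,\sigma^2)$ entries, let $m\le K_0\le nm$ be an integer, and let $V_0\ge0$. For any estimator $\tilde M$, each class below contains an $M^*$ for which, with probability at least $1-2^{-1/20}$, the loss $\|\tilde M-M^*\|^2/(nm)$ is at least an absolute constant times the stated rate.*

1. *For $\{M\in\mathcal M:K(M)\le K_0\}$, the rate is $\sigma^2\big(\frac{K_0}{nm}+\frac{\log l}m\big)$, where $l=\min(K_0-m,m)+1$.*
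2. *For $\{M\in\mathcal M:V(M)\le V_0\}$, the rate is $\min\{(\sigma^2V_0/n)^{2/3},\sigma^2\}+\frac{\sigma^2}n+\min\{\frac{\sigma^2}m,m^2V_0^2\}$.*

The truncation at $\sigma^2$ is not written in the arXiv version of [FMR]. It is necessary, because the estimator $Y$ has risk $\sigma^2$.

*Proof.* Take $\sigma=1$. Let $S\ge1$, $L\ge2$ and $0<\alpha^2\le(\log L)/20$. Suppose matrices $M_\omega$, indexed by $\omega\in\{0,\dots,L-1\}^S$, satisfy

$$
\|M_\omega-M_0\|^2\le S\alpha^2,\qquad\|M_\omega-M_{\omega'}\|^2\ge\alpha^2\,\#\{s:\omega_s\ne\omega'_s\}.
$$

Let $E_\omega$ be the event $\|\tilde M-M_\omega\|^2<S\alpha^2/16$. If $E_\omega$ and $E_{\omega'}$ both occur, then $\omega$ and $\omega'$ agree in more than $3S/4$ places. For uniformly random $\omega'$, the number $N$ of agreements satisfies $\mathbb EL^N=(2-1/L)^S\le L^{3S/5}$. By Markov's inequality, at most a fraction $L^{-3S/20}$ of the events can occur together.

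Write $\mathbb P_\omega$ for the law under $M^*=M_\omega$. Then some $\omega$ has $\mathbb P_0(E_\omega)\le L^{-3S/20}$. Under $\mathbb P_0$, the likelihood ratio $d\mathbb P_\omega/d\mathbb P_0$ has second moment $e^{\|M_\omega-M_0\|^2}\le L^{S/20}$. By Cauchy–Schwarz, $\mathbb P_\omega(E_\omega)\le L^{-S/20}\le2^{-1/20}$.

So any such family forces squared error at least $S\alpha^2/16$ with the stated probability. We use two families, with $\alpha^2=(\log L)/20$ unless stated otherwise.

*Rows.* For $S=n$ and $2\le L\le m+1$, let row $i$ be $\alpha e_{\omega_i}$, where $e_0=0$ and $e_1,\dots,e_m$ is the standard basis. These matrices lie in $\mathcal M$ and have $K\le m+L-1$. If $L=2$, they have $V\le\alpha m^{-3/2}$.

*Staircases.* Given integers $1\le k_j\le n$, cut column $j$ into $k_j$ intervals of length at least $n/(2k_j)$. On the $t$-th interval $I$, put the value

$$
t\alpha\sqrt{2k_j/n}+\alpha\,\omega_{j,t}/\sqrt{|I|}.
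$$

Here $L=2$ and $S=\sum_jk_j$. The columns are nondecreasing, $K\le S$, and $V_j\le\sqrt{k_j^3/n}$, with $V_j=0$ if $k_j=1$.

For the first class, use staircases with $S=K_0$ and, if $l\ge2$, rows with $L=l$. For the second, use staircases with every $k_j$ equal to $\lfloor(nV_0^2)^{1/3}\rfloor$ clipped to $[1,n]$ and, if $V_0>0$, rows with $L=2$ and $\alpha^2=\min\{(\log2)/20,\,m^3V_0^2\}$. In each case, the larger of the two bounds is at least half their sum. ∎
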